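\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\RP{\mathbb RP}
\newcommand\id{\mathrm{id}}
\newcommand\D{\mathcal D}
\newcommand\Did{\mathcal D_{\id}}
\newcommand\St{\mathcal S}
\newcommand\Sid{\mathcal S_{\id}}
\newcommand\SG{\mathcal S_{\Gamma}}
\newcommand\Sst{\mathcal S_{\mathrm{st}}}
\newcommand\Orb{\mathcal O}
\newcommand\Of{\mathcal O_f(f)}
\newcommand\Sf{\Sigma_f}
\newcommand\GG{\mathcal G}
\newcommand\HH{\mathcal H}
\newcommand\hq{/\!\!/}
\newcommand\Homeo{\mathrm{Homeo}_{\id}}

\title[Stabilizers and orbits of Morse functions]{Homotopy types of stabilizers and orbits\\ of Morse functions beyond dimension two}
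\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Morse map from a compact connected manifold $M$ to the line or the circle, and let $\St(f)$ and $\Orb(f)$ be its stabilizer and orbit under the diffeomorphism group of $M$. Maksymenko studied their homotopy types for surfaces. We show that in every dimension a finite index subgroup of $\St(f)$ is weakly equivalent to a homotopy limit, over the Kronrod--Reeb graph, of symmetry groups of level sets.

For every $3$-manifold and every $f$ with a saddle, we deduce that the identity component of $\St(f)$ is homotopy equivalent to $T^d\times(\Omega S^3)^r$. If $M$ is orientable and irreducible, then the universal cover of a component of $\Orb(f)$ is homotopy equivalent to a product of $2$-spheres and $3$-spheres. All exponents are explicit. On every $3$-manifold there is a generic $f$ for which $\pi_1\Orb(f)$ is not finitely generated.

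We also find the homotopy types of the orbits of all Morse maps with a saddle on $S^2$ and $\RP^2$. They are twisted products of $SO(3)$ with tori, and the direct product formula stated in the literature is false.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy theory of stabilizers and orbits of Morse functions on surfaces begins with Maksymenko's paper~\cite{M06} and was developed in~\cite{Kud1,Kud2,M20,Fesh,KuM2,MaM}. The components of these orbits also appear as components of fibres of persistent homology~\cite{LB}. Here we remove the restriction to surfaces, and we correct the answer for the sphere and the projective plane.

Throughout, $M$ is a smooth compact connected manifold of dimension $n\ge2$, and $P$ is $\R$ or $S^1$. A smooth map $f:M\to P$ is \emph{Morse} if it is constant on each boundary component and its critical points are non-degenerate and interior. It is \emph{generic} if distinct critical points have distinct values. We write $\Sf$ for the critical set. A \emph{saddle} is a critical point of index other than $0$ and $n$. Let $\D(M)$ be the diffeomorphism group, and put
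\[
\St(f)=\{h\in\D(M): f\circ h=f\},\qquad \Orb(f)=\{f\circ h: h\in\D(M)\},
\]
with the $C^\infty$ topologies. The path components of the identity and of $f$ are denoted by $\Did(M)$, $\Sid(f)$ and $\Of$.

Suppose that $n=2$ and $f$ has a saddle. By the main results of~\cite[Theorems 1.3 and 1.5]{M06}, $\Sid(f)$ is contractible, $\pi_2\Of=0$, $\pi_k\Of\cong\pi_kM$ for $k\geq3$, and $\pi_1\Of$ is finitely generated and virtually abelian. Kudryavtseva~\cite{Kud1,Kud2} gave finite-dimensional models of orbits on orientable surfaces. The fundamental groups were computed in~\cite{M20,Fesh,KuM2,MaM}, apart from some functions on $S^2$, $\RP^2$ and the Klein bottle. For $n\ge3$ the closest computations known to us concern Morse--Bott foliations without saddles on lens spaces~\cite{KhM2} and spaces of Heegaard splittings~\cite{JM}.

Our results are Theorems~\ref{th:model}, \ref{th:stab}, \ref{th:orb}, \ref{th:pi1} and~\ref{th:surf}. Each statement is followed by the idea of its proof.

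Let $\Gamma$ be the Kronrod--Reeb graph of $f$, that is, the space of components of level sets. Its vertices $v$ correspond to the critical components and the boundary components, which we denote by $K_v$. If there are none, we declare one regular component to be a vertex. A \emph{saddle vertex} is one for which $K_v$ contains a saddle. An edge is \emph{internal} if both its ends are saddle vertices. Each edge $e$ runs from a vertex $e^-$ to a vertex $e^+$ in the direction in which $f$ grows. Its preimage $M_e$ is the product of an open interval and a closed connected manifold $F_e$, the \emph{fibre} of $e$.

At each $z\in\Sf$ fix a chart in which
\begin{equation}\label{eq:chart}
f=f(z)-|x|^2+|y|^2,\qquad (x,y)\in\R^p\times\R^q,
\end{equation}
and put $O_z=O(p)\times O(q)$. In Section~\ref{s:model} we attach a group $L_v$ to each vertex. Roughly, it consists of the diffeomorphisms of $K_v\setminus\Sf$ that are given by an element of $O_z$ near each critical point $z$. The gradient flow gives homomorphisms $\rho_e^\pm:L_{e^\pm}\to\D(F_e)$. Let $\SG(f)\subset\St(f)$ consist of the diffeomorphisms that fix $\Sf$ pointwise and act trivially on $\Gamma$. This subgroup is open and has finite index.

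\begin{thm}\label{th:model}
For every $n\geq 2$ and every Morse map $f:M\to P$, the group $\SG(f)$ is weakly homotopy equivalent to the space of collections $((g_v),(\omega_e))$, where $g_v\in L_v$ and $\omega_e$ is a path in $\D(F_e)$ from $\rho_e^-(g_{e^-})$ to $\rho^+_e(g_{e^+})$. In particular, there is an exact sequence
\[
\cdots\to\prod_e\pi_{k+1}\D(F_e)\to\pi_k\SG(f)\to\prod_v\pi_kL_v\xrightarrow{\ \rho^+_*-\rho^-_*\ }\prod_e\pi_k\D(F_e)\to\cdots .
\]
It ends with $\pi_0\SG(f)\to\prod_v\pi_0L_v$, whose image consists of the collections that agree in $\pi_0\D(F_e)$ for each $e$.
\end{thm}

The method of~\cite{M06} represents diffeomorphisms as shifts along a flow, so it needs one-dimensional levels. Instead, we make a diffeomorphism orthogonal near $\Sf$, and then make it commute with the gradient flow near the critical levels. The first step is the classical rescaling trick, which is developed for foliations by Khokhliuk and Maksymenko~\cite{KhM1}. The use of the groups $O(p)\times O(q)$ to cut families of Morse functions into pieces also appears in~\cite{MW}.

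Now let $n=3$ and let $v$ be a saddle vertex. Near each saddle, $K_v$ is a double cone. Removing small open double cones leaves compact connected surfaces, the \emph{pieces} of $K_v$. Replacing each double cone by a one-sheeted hyperboloid gives a closed surface $K_v^\sharp$. The central circles of these hyperboloids are the \emph{waists}.

\begin{defn}\label{def:round}
A saddle vertex $v$ is a \emph{necklace} if all pieces of $K_v$ are annuli and $K^\sharp_v$ is a torus. It is a \emph{chain} if all pieces are discs, annuli or M\"obius bands, and not all of them are annuli. Chains and necklaces are called \emph{round}.

An edge is \emph{spherical} if its fibre is $S^2$ or $\RP^2$. Cut $M$ along one fibre over each internal spherical edge. The resulting components are the \emph{blocks}. A block is \emph{round} if all its saddle vertices are round and, whenever two of them are joined by an edge with torus fibre, their waists are isotopic in that torus.
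\end{defn}

By Lemma~\ref{lm:fibres}, such a torus is $K_v^\sharp$ for each of its two ends $v$, and a round block has at most two saddle vertices. If $M$ is orientable, a chain is a row of at least two $2$-spheres, each touching the next at one point.

\begin{thm}\label{th:stab}
Let $M$ be any compact connected $3$-manifold and $f:M\to P$ a Morse map with a saddle. Let $r$ be the number of internal spherical edges and $d$ the number of round blocks. Then
\[
\Sid(f)\simeq T^d\times(\Omega S^3)^r .
\]
In particular, $\Sid(f)$ is contractible if and only if $r=d=0$. In that case $\pi_k\Of\cong\pi_k\D(M)$ for all $k\ge2$.
\end{thm}

We show that the identity component of $L_v$ is weakly equivalent to a circle if $v$ is round, and is weakly contractible for the other saddle vertices. Then we apply Theorem~\ref{th:model}. The factors $\Omega S^3$ come from rotating parallel spheres, as in Hatcher's description of $\D(S^1\times S^2)$~\cite{Hat81}.

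\begin{thm}\label{th:orb}
Let $M$ be a compact connected orientable irreducible $3$-manifold and $f:M\to P$ a Morse map with a saddle. Let $r$ be the number of internal spherical edges, $a$ the number of chains, and $m$ the number given in Table~\ref{tbl:m}. Then the universal cover of $\Of$ is homotopy equivalent to
\[
(S^2)^a\times(S^3)^{m+r-a}.
\]
Hence $\pi_2\Of\cong\Z^a$ and $\pi_k\Of\cong(\pi_kS^3)^{m+r}$ for $k\geq3$. The space $\Of$ is aspherical if and only if $m=r=0$.
\end{thm}

\begin{table}[ht]
\caption{}\label{tbl:m}
\begin{tabular}{|l|p{0.5\textwidth}|}\hline
$M$ & $m$\\ \hline
$\pi_1M$ is infinite & $0$\\ \hline
$D^3$ & $1$\\ \hline
$S^3$, $\RP^3$ & $2$\\ \hline
other spherical space forms & $0$ if the identity component of the isometry group is abelian, and $1$ otherwise\\ \hline
\end{tabular}
\end{table}

In this case the internal spheres bound balls, and every block but one is a ball with holes. We choose a saddle in each such block and record the derivative of a diffeomorphism at it, using a framing of $M$. This splits off a factor $S^2$ if the block is round and a factor $S^3$ otherwise. The remaining factor comes from $\Did(M)$. All products of $2$-spheres and $3$-spheres occur as factors, see Remark~\ref{rem:real}.

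Thus the universal cover has a finite homotopy type, as it does for surfaces. The orbit itself need not.

\begin{thm}\label{th:pi1}
Every compact connected $3$-manifold carries a generic Morse function $f$ such that a finite index subgroup of $\pi_1\Of$ maps onto a free group of infinite rank. In particular, $\pi_1\Of$ is neither finitely generated nor virtually solvable.
\end{thm}

We arrange that $\SG(f)$ acts through finite groups of mapping classes on two level surfaces. On a level between them it then acts, up to finite index, by braids that become trivial when either of two sets of strands is forgotten. Such Brunnian braids give the free group.

Our last result concerns the two surfaces whose orbits are not aspherical, and so are not determined by their fundamental groups.

\begin{thm}\label{th:surf}
Let $M$ be $S^2$ or $\RP^2$, and let $f:M\to P$ be a Morse map with a saddle and with $l$ internal edges. There are a finite group $G$, a homomorphism $\theta:G\to SO(3)$ and an isometric action of $G$ on a flat torus $T^l$ such that the diagonal action on $SO(3)\times T^l$ is free and
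\[
\Of\simeq\bigl(SO(3)\times T^l\bigr)/G.
\]
Here $G$ is the group of permutations of the oriented edges of the critical level graphs induced by $\St(f)\cap\Did(M)$.
\end{thm}

The homomorphism $\theta$ comes from the action on an invariant critical component. Such components were used in~\cite{KrM,KuM1}, and crystallographic groups were applied to aspherical orbits in~\cite{M20}.

\begin{rem}
The formula $\Of\simeq SO(3)\times T^k$ is stated for generic maps on $\RP^2$ in~\cite[Theorem 1.5(3)]{M06}. The formula $\Of\simeq SO(3)\times(T^k/G)$, with a free action on $T^k$, is conjectured in~\cite[Section 2]{MaM} for a class of maps on $S^2$ and $\RP^2$, and is reported there as known for Morse maps. Both fail for a quadratic form with distinct eigenvalues, see Example~\ref{ex:quad}. This does not affect Kudryavtseva's product formula on $S^2$ when three critical points are fixed. The only result of~\cite{M06} used in our proofs is Theorem~\ref{th:fibr} below.
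\end{rem}

For reducible or non-orientable $3$-manifolds we determine $\Sid(f)$, but the homotopy groups of the orbit are obtained only up to the exact sequence of the fibration $\D(M)\to\Orb(f)$.

Section~\ref{s:known} collects the known results that we use. In Section~\ref{s:model} we prove Theorem~\ref{th:model}, and in Section~\ref{s:L} we compute the homotopy groups of $L_v$ for $n=3$. Sections~\ref{s:stab}--\ref{s:surf} contain the proofs of the other four theorems. Sections~\ref{s:pi1} and~\ref{s:surf} can be read directly after Section~\ref{s:model}.

\section{Orbits and diffeomorphism groups}\label{s:known}

\begin{thm}[{\cite{Serg}, \cite[Theorem 2.1]{M06}}]\label{th:fibr}
For a Morse map $f$ in any dimension, $\Orb(f)$ has the homotopy type of a CW complex, and $\D(M)\to\Orb(f)$, $h\mapsto f\circ h$, is a locally trivial principal $\St(f)$-bundle.
\end{thm}

It follows that $\St(f)$ is a retract of an open subset of $\D(M)$. So it is locally contractible and has the homotopy type of a CW complex. Thus in Theorems~\ref{th:stab}, \ref{th:orb} and~\ref{th:surf} it is enough to find weak equivalences. Also, $\Did(M)/\Sid(f)\to\Of$ is a covering, and the boundary map sends $\pi_1\Of$ onto $\pi_0(\St(f)\cap\Did(M))$.

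\begin{thm}[\cite{Smale,Gramain,Kneser,Hamstrom}]\label{th:D2}
Let $Y$ be a compact connected surface.

{\rm(1)} If $Y$ is $S^2$ or $\RP^2$, then the inclusions $SO(3)\subset\Did(Y)\subset\Homeo(Y)$ are homotopy equivalences. So are $O(3)\subset\D(S^2)$ and the inclusion of the translations into $\Did(T^2)$.

{\rm(2)} $\Did(Y)\simeq S^1$ for the disc, the annulus, the M\"obius band and the Klein bottle. If $\chi(Y)<0$, then $\Did(Y)$ is contractible.

{\rm(3)} If $\partial Y\ne\varnothing$, then the group of diffeomorphisms fixed near $\partial Y$ has weakly contractible components.
\end{thm}

\begin{thm}\label{th:D3}
{\rm(1) \cite{Hat83}} The group of diffeomorphisms of $D^3$ fixed near the boundary is weakly contractible. The inclusions $SO(3)\subset\Did(D^3)$ and $SO(4)\subset\Did(S^3)$ are homotopy equivalences.

{\rm(2) \cite{BK1,BK2}} For a spherical space form $M$ of dimension $3$, the inclusion of the isometry group into $\D(M)$ is a homotopy equivalence.

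{\rm(3) \cite{Hat76,Hat83,Ivanov,Gabai,MS,BK3}} If $M$ is a compact orientable irreducible $3$-manifold with infinite fundamental group, then $\pi_k\D(M)=0$ for $k\geq2$.
\end{thm}

By geometrization, these cases cover all manifolds of Theorem~\ref{th:orb}. The Lie algebra of the isometry group of $S^3/\pi$ is the centralizer of $\pi$ in $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. Hence in all cases
\begin{equation}\label{eq:m}
\text{the universal cover of $\Did(M)$ is homotopy equivalent to $(S^3)^m$.}
\end{equation}

\subsection*{Conventions}
We work with compactly generated spaces. Several groups below are defined by a condition that holds near a closed set. Such a group is an increasing union of \emph{stages}, in each of which the condition holds on a fixed neighbourhood. We give the stages the $C^\infty$ topology and their union the direct limit topology. Then each compact family lies in one stage.

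A homomorphism with a continuous local section near the identity is a Serre fibration, whether or not it is onto. To lift a homotopy, subdivide the time interval and lift the increments by the section.

For a homomorphism $A\to B$ we write $B\hq A=B\times_AEA$. This is the homotopy fibre of the induced map of classifying spaces, and its homotopy groups are the relative groups $\pi_k(B,A)$. Homomorphisms $A\to B\to C$ give a homotopy fibration $B\hq A\to C\hq A\to C\hq B$.

\section{Standard diffeomorphisms. Proof of Theorem~\ref{th:model}}\label{s:model}

Take the charts~\eqref{eq:chart} to be disjoint round balls. Choose a vector field $\xi$ on $M\setminus\Sf$ with $df(\xi)=1$ that equals $\nabla f/|\nabla f|^2$ in each chart. In the chart at $z$ it is $O_z$-invariant, and $|x||y|$ is constant along its trajectories. The flow of $\xi$ identifies $M_e$ with $F_e\times J_e$, where $J_e$ is an open interval and $f$ is given by the second coordinate. We may declare finitely many further regular components to be vertices. This does not affect the proof of Theorem~\ref{th:model}, and it will be used in Section~\ref{s:orb}.

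\subsection*{The groups $L_v$}
Let $K=K_v$ lie in the level $c$. Consider collections $g$ made of a diffeomorphism of $K\setminus\Sf$ and elements $A_z\in O_z$, $z\in K\cap\Sf$, such that the diffeomorphism agrees with $A_z$ in the $\delta$-ball about each $z$, for some $\delta>0$. For an extremum, $g$ is an element of $O(n)$. For a regular or boundary component it is an element of $\D(K)$.

For small $\varepsilon\le\delta^2/2$ let $N$ be the component of $\{|f-c|\le\varepsilon\}$ containing $K$, and put
\[
U_z=\{|x||y|<\delta^2/4,\ |f-c|\le\varepsilon\}.
\]
Since $(|x|^2+|y|^2)^2=(f-c)^2+4|x|^2|y|^2$, the closure of $U_z$ lies in the open $\delta$-ball. The set $U=\bigcup U_z$ is invariant under the flow of $\xi$ in $N$. Therefore this flow gives a diffeomorphism
\begin{equation}\label{eq:prod}
N\setminus U\cong(K\setminus U)\times[-\varepsilon,\varepsilon],
\end{equation}
with half of the interval if $K\subset\partial M$. Define $\hat g:N\to N$ to be $A_z$ on $U_z$ and $g\times\id$ on $N\setminus U$. The two formulas agree near the frontier of $U$. So $\hat g$ is a diffeomorphism preserving $f$ and $\xi$, and its germ along $K$ depends only on $g$.

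Let $L_v$ be the group of those $g$ for which $\hat g$ preserves each component of $N\setminus K$. Near the end of $M_e$ at the vertex $v=e^\pm$, the map $\hat g$ has the form $\rho^\pm_e(g)\times\id$. This defines the homomorphisms $\rho_e^\pm$.

Call $h\in\SG(f)$ \emph{standard} if near each $K_v$ it equals $\hat g_v$ for some $g_v\in L_v$. The standard diffeomorphisms form a group $\Sst(f)$.

\begin{lem}\label{lm:standard}
The inclusion $\Sst(f)\to\SG(f)$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
Let $h_u$, $u\in D^k$, be a continuous family in $\SG(f)$ whose restriction to $\partial D^k$ lies in one stage of $\Sst(f)$. We deform it, relative to $\partial D^k$, into one stage. All neighbourhoods below can be chosen independently of the parameters, by compactness.

\emph{Step 1: critical points.} Let $z\in\Sf$, and work in a small ball about $z$ on which $h_u$ is orthogonal for $u\in\partial D^k$. The derivative $dh_u(z)$ lies in $O(p,q)$. Its polar decomposition is $A_u\exp X_u$, where $A_u\in O_z$ and $X_u$ is a symmetric matrix in $\mathfrak{o}(p,q)$. Follow the path of embeddings
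\[
w\mapsto t^{-1}h_u(tw),\qquad t\text{ going from $1$ to $0$},
\]
which is smooth up to $t=0$ and ends at $dh_u(z)$. Then follow the path $A_u\exp(tX_u)$, with $t$ going from $1$ to $0$. After reparametrization we get a smooth path $b_{u,s}$, $s\in[0,1]$, from $h_u$ to $A_u$. Each $b_{u,s}$ fixes $z$. It also preserves $f$, since $f-f(z)$ is homogeneous.

The local isotopy $h_u^{-1}b_{u,s}$ is generated, on a smaller ball, by a time-dependent vector field that annihilates $f$ and vanishes at $z$. Multiply this field by a bump function supported in that ball and equal to $1$ near $z$. The product generates an isotopy $k_{u,s}\in\Sid(f)$ that equals $h_u^{-1}b_{u,s}$ near $z$. For $u\in\partial D^k$ the field is zero. Thus $h_uk_{u,s}$ is a deformation relative to $\partial D^k$, and $h_uk_{u,1}=A_u$ near $z$. Doing this at each $z$, we may assume that every $h_u$ is given by an element of $O_z$ on the $\delta$-ball about each $z$.

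\emph{Step 2: vertices.} Let $g_u$ be the collection obtained by restricting $h_u$ to $K=K_v$ and to these balls. Choose $\varepsilon$ so small that $h_u=\hat g_u$ on $N$ for $u\in\partial D^k$. For all $u$, the map $\hat g_u^{-1}h_u$ is the identity on $K$ and near $\overline U$. In the coordinates~\eqref{eq:prod} it has the form
\[
(w,t)\mapsto(q_{u,t}(w),t),\qquad q_{u,0}=\id,
\]
where $q_{u,t}$ is the identity near the boundary of $K\setminus U$. In particular, it preserves the components of $N\setminus K$, and so $g_u\in L_v$.

Choose a smooth map $\lambda:[-\varepsilon,\varepsilon]\to[-\varepsilon,\varepsilon]$ that vanishes near $0$ and is the identity near $\pm\varepsilon$. Replace $q_{u,t}$ by $q_{u,(1-s)t+s\lambda(t)}$, $s\in[0,1]$. This deforms $h_u$ in $\SG(f)$. The deformation is supported inside $N$ and is constant for $u\in\partial D^k$. At its end, $h_u=\hat g_u$ on a fixed neighbourhood of $K$. It remains to do this at every vertex.
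\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Let $\mathcal P_e$ be the group of smooth paths $J_e\to\D(F_e)$ that are stationary near both ends. The exponential map of a metric on $F_e$ joins each diffeomorphism close to the identity to the identity by a canonical smooth path. Hence the endpoint homomorphism $\mathcal P_e\to\D(F_e)^2$ has a local section and is a Serre fibration. By the usual smoothing of paths in the same charts, the inclusion of $\mathcal P_e$ into the space of continuous paths $\overline{J_e}\to\D(F_e)$ is a weak equivalence on each fibre over $\D(F_e)^2$.

On $M_e$ a standard diffeomorphism has the form $(w,t)\mapsto(\omega_e(t)(w),t)$, where $\omega_e\in\mathcal P_e$ has endpoints $\rho_e^\pm(g_{e^\pm})$. Conversely, any such $g_v$ and $\omega_e$ glue to a standard diffeomorphism. So $\Sst(f)$ is the pullback of $\prod\mathcal P_e\to\prod\D(F_e)^2$ to $\prod L_v$. It is therefore weakly equivalent to the pullback of the continuous path spaces, which is the space in the theorem. Now apply Lemma~\ref{lm:standard}. The exact sequence is that of the fibration $\Sst(f)\to\prod L_v$.
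\end{proof}

\begin{cor}\label{cor:prune}
Let $n\le3$ and suppose that $f$ has a saddle. Then the sequence of Theorem~\ref{th:model} stays exact when $v$ runs over the saddle vertices only and $e$ over the internal edges only.
\end{cor}

\begin{proof}
Every other vertex $w$ has degree one, and its edge $e$ leads to a saddle vertex. The homomorphism $L_w\to\D(F_e)$ is either an isomorphism or the inclusion $O(n)\subset\D(S^{n-1})$, so it is a homotopy equivalence. Consider the fibration of $\Sst(f)$ over the product of the $L_v$ for saddle vertices $v$. Its fibre is weakly equivalent to the product of the spaces $\Omega\D(F_e)$ for internal $e$ and of the homotopy fibres of the maps $L_w\to\D(F_e)$. The latter are weakly contractible.
\end{proof}

For surfaces this gives a short proof of the contractibility result of~\cite{M06}, in the form that we need in Section~\ref{s:surf}.

\begin{cor}\label{cor:n2}
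Let $n=2$, and suppose that $f$ has a saddle and $l$ internal edges. Then $\Sid(f)$ is contractible. The classes in $\pi_0\St(f)$ that preserve every oriented edge of the graph $K_v$, for every saddle vertex $v$, form a normal subgroup $\Lambda\cong\Z^l$ of finite index.
\end{cor}

\begin{proof}
The group $O(1)\times O(1)$ acts faithfully on the four half-edges at a saddle. So the elements of $L_v$ that preserve all oriented edges form a product of groups of compactly supported diffeomorphisms of open intervals. These groups are convex, hence $\pi_kL_v=0$ for $k\ge1$. The classes in $\Lambda$ preserve all sectors at all saddles, so they lie in $\pi_0\SG(f)$, and they form the kernel of its map to $\prod\pi_0L_v$. Since $\Did(S^1)\simeq S^1$, both statements follow from Corollary~\ref{cor:prune}.
\end{proof}

\section{The groups $L_v$ in dimension three}\label{s:L}

Let $n=3$, let $v$ be a saddle vertex, and put $K=K_v$. For each saddle $z\in K$ the identity component of $O_z$ is $SO(2)$. So a loop in $L_v$ has a winding number $\nu_z\in\Z$ at $z$.

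Form a graph with one vertex for each piece of $K$ and one edge for each saddle, joining the pieces that meet the two halves of its cone. This graph is connected. If no piece has negative Euler characteristic, then all degrees are at most two. The graph is then a path, in which case $v$ is a chain, or a cycle, in which case all pieces are annuli.

\begin{lem}\label{lm:L}
We have $\pi_kL_v=0$ for $k\geq2$. If $v$ is not round, then $\pi_1L_v=0$. If $v$ is round, then $\nu_z:\pi_1L_v\to\Z$ is an isomorphism for each saddle $z\in K$.
\end{lem}

\begin{proof}
The homomorphism $L_v\to\prod_zO_z$ has a local section: rotate each cone through a small angle and cut the angle off in the radial direction. Its kernel consists of compactly supported diffeomorphisms of $K\setminus\Sf$ and has weakly contractible components by Theorem~\ref{th:D2}(3). Hence $\pi_kL_v=0$ for $k\geq2$, and a class in $\pi_1L_v$ is determined by the numbers $\nu_z$.

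If the removed cones are small enough, a loop in $L_v$ restricts to a loop in $\D(Y)$ for each piece $Y$. This loop rotates a boundary circle at $z$ exactly $\nu_z$ times. If $\chi(Y)<0$, these numbers vanish, by Theorem~\ref{th:D2}(2). If $Y$ is an annulus, the two numbers are equal when the boundary circles are oriented in parallel, because the traces of any two points are homotopic in $Y$. Since the graph above is connected, the vanishing of one $\nu_z$ implies the vanishing of all. So each $\nu_z$ is injective on $\pi_1L_v$, and $\pi_1L_v=0$ if some piece has $\chi<0$.

If all pieces are annuli, then $K^\sharp$ is a circle bundle over a circle. If it is a Klein bottle, going once around the cycle gives $\nu_z=-\nu_z$, so again $\pi_1L_v=0$.

In the remaining cases $v$ is round, and the waists can be oriented so that they are parallel across each annulus. Each piece then has a circle action that agrees, near its boundary, with the positive unit speed rotations of the cones. For the M\"obius band $S^1\times[-1,1]/(w,t)\sim(-w,-t)$ this is the rotation of the first factor. These actions form a loop in $L_v$ with all $\nu_z=\pm1$.
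\end{proof}

\begin{lem}\label{lm:fibres}
Let $v$ be round. Then at most one half-edge of $\Gamma$ at $v$ is non-spherical. If there is one, its fibre $F$ is $K^\sharp$, which is a torus or a Klein bottle. The generator of $\pi_1L_v$ gives a loop in $\D(F)$ that moves a point of a waist once around that waist. This loop has infinite order in $\pi_1\D(F)$.
\end{lem}

\begin{proof}
The level just above $K$ is obtained by compressing $K^\sharp$ along the waists of the saddles of index $2$. The level just below is obtained by compressing along the waists of index $1$. After a compression along a non-empty set of waists, each component is a row of annuli with a disc at one end and a disc or a M\"obius band at the other. So it is $S^2$ or $\RP^2$.

Thus a non-spherical fibre occurs on at most one side, and it equals $K^\sharp$. In that case either $v$ is a necklace, or $v$ is a chain with two M\"obius bands. In both cases the waists are parallel and have infinite order in $\pi_1F$. The loop acts on the waist at $z$ through $O_z$, and $\nu_z=\pm1$.
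\end{proof}

\section{Proof of Theorem~\ref{th:stab}}\label{s:stab}

We use the exact sequence of Corollary~\ref{cor:prune}. By Theorem~\ref{th:D2}, $\pi_2\D(F_e)=0$ for all $e$. For $k\ge3$ the group $\pi_k\D(F_e)$ is $\pi_kSO(3)$ if $e$ is spherical and is zero otherwise.

A smooth loop in $SO(3)$, stationary near its ends, acts on the cylinder over a spherical edge by rotating the fibres. The null-homotopic loops form a space $\Omega_0SO(3)$, which is weakly equivalent to $\Omega S^3$ and is simply connected. By Lemma~\ref{lm:L} and the exact sequence, the resulting map
\begin{equation}\label{eq:twist}
(\Omega_0SO(3))^r\to\Sid(f)
\end{equation}
induces isomorphisms on $\pi_k$ for $k\geq2$. Moreover,
\[
\pi_1\Sid(f)\cong\ker\Bigl(\bigoplus_v\pi_1L_v\to\bigoplus_e\pi_1\D(F_e)\Bigr).
\]
Let $Z$ be the kernel of the same map with the spherical edges omitted. Since $\pi_1SO(3)=\Z_2$, we have
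\begin{equation}\label{eq:Z}
2Z\subset\pi_1\Sid(f)\subset Z .
\end{equation}
The group $Z$ is the direct sum of groups $Z_C$ over the blocks $C$.

\begin{claim}\label{cl:ZC}
$Z_C\cong\Z$ if $C$ is round, and $Z_C=0$ otherwise. If $M$ is orientable and $C$ is round, then $\nu_z:Z_C\to\Z$ is an isomorphism for each saddle $z\in C$.
\end{claim}

\begin{proof}
If $C$ contains no internal non-spherical edge, then it has one saddle vertex, and Lemma~\ref{lm:L} applies. Otherwise each round vertex $v$ of $C$ is joined by exactly one such edge to a vertex $w\neq v$, by Lemma~\ref{lm:fibres}. If $w$ is not round, the same lemma shows that the $v$-coordinate vanishes on $Z_C$. So $Z_C=0$ unless two round vertices $v,w$ are joined, and then they are the only saddle vertices of $C$.

Let $F$ be the fibre between them. If $F$ is a Klein bottle, then both generators have non-zero images in $\pi_1\D(F)\cong\Z$, so $Z_C\cong\Z$. This case does not occur for orientable $M$. If $F$ is a torus, then the generators go to the classes of the two waists in $\pi_1\D(F)\cong\pi_1F$. These classes are linearly independent unless the waists are isotopic. If they are isotopic, then $Z_C$ is generated by $(1,\pm1)$.
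\end{proof}

By~\eqref{eq:Z}, $\pi_1\Sid(f)\cong\Z^d$. Choose $d$ loops representing a basis, and multiply them with the map~\eqref{eq:twist} in the group $\Sid(f)$. We obtain a map $T^d\times(\Omega_0SO(3))^r\to\Sid(f)$ that induces isomorphisms on all homotopy groups. The last statement of the theorem follows from Theorem~\ref{th:fibr}. \qed

\section{Proof of Theorem~\ref{th:orb}}\label{s:orb}

Since $M$ is orientable, so are all fibres and pieces. We first describe the round blocks. A chain has only spherical edges, so it is the only saddle vertex of its block. This block is round and simply connected.

Every other round block has fundamental group $\Z$. Indeed, $\pi_1K_v\cong\Z$ for a necklace $v$. If the block contains two necklaces, then the fundamental group of the torus between them maps onto each of the two groups $\pi_1K_v$. Both kernels are generated by the common waist, and van Kampen's theorem applies.

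\subsection*{Balls and blocks}
The $r$ cutting spheres bound balls $B_1,\dots,B_r$. If $M=S^3$, we take the balls that miss a fixed point lying on none of the spheres. Any two of the balls are nested or disjoint, since two balls with disjoint boundaries can cover only $S^3$. Let $C_0$ be the block outside all the balls, and let $C_i\subset B_i$ be the block adjacent to $\partial B_i$. Then $\pi_1C_0\cong\pi_1M$. For $i\geq1$ the block $C_i$ is simply connected, so it is round if and only if it contains a chain.

Choose a saddle $z_i\in C_i$ for $i=0,\dots,r$, and write $\nu_i=\nu_{z_i}$. Put $\D=\Did(M)$. Add the spheres $\partial B_i$ to the vertices, and let $\HH$ be the identity component of the corresponding group of standard diffeomorphisms. By Lemma~\ref{lm:standard}, $\D\hq\HH$ is weakly equivalent to the covering space $\D/\Sid(f)$ of $\Of$. By~\eqref{eq:Z} and Claim~\ref{cl:ZC}:
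\begin{itemize}
\item[$(*)$] $\nu_i$ vanishes on $\pi_1\HH$ if $C_i$ is not round. The other $\nu_i$ embed $\pi_1\HH$ into $\Z^d$, and the image contains $(2\Z)^d$.
\end{itemize}

Consider the diffeomorphisms of $M$ that preserve $C_0$, are standard for $f|_{C_0}$, and have the form $g\times\id$ near each sphere $\partial B_i\subset C_0$. They are arbitrary deeper inside the balls. Let $\GG$ be the identity component of this group, so that $\HH\subset\GG\subset\D$.

By Theorem~\ref{th:D3}(1), restricting diffeomorphisms of a ball, of product form near its boundary, to that boundary is a Serre fibration with weakly contractible fibres. Restriction to $C_0$ is a pullback of a product of such fibrations. Hence $\GG\to\Sid(f|_{C_0})$ is a weak equivalence. The map $f|_{C_0}$ has no internal spherical edges. By Section~\ref{s:stab}, $\GG$ is weakly contractible if $C_0$ is not round. If $C_0$ is round, then $\GG$ is weakly equivalent to $S^1$ and $\nu_0:\pi_1\GG\to\Z$ is an isomorphism.

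\subsection*{Derivatives at the saddles}
An orientable $3$-manifold is parallelizable. Take the charts at the $z_i$ to be positively oriented, and choose a framing of $M$ that agrees with them at these points. Put $GL=GL^+(3,\R)$, and let $j_i(h)\in GL$ be the matrix of $dh(z_i)$ for $h\in\D$. If $s\in\D$ fixes $z_i$, then
\[
j_i(hs)=j_i(h)j_i(s).
\]
The homomorphism $j_i$ sends $\Sid(f)$ to the identity component $R_i$ of the orthogonal group of the Hessian at $z_i$. The group $R_i$ deformation retracts to $SO(2)$, and the induced map on $\pi_1$ is $\nu_i$.

Put $R_i'=R_i$ if $C_i$ is round. Otherwise let $R'_i$ be the universal covering group of $R_i$, which is contractible. By $(*)$, in both cases $j_i$ gives a homomorphism $\Sid(f)\to R_i'$. The space $X_i=GL\hq R_i'$ is homotopy equivalent to $S^2$ if $C_i$ is round, and to $SO(3)$ otherwise. The maps $j_1,\dots,j_r$ induce
\[
\Phi:\D\hq\HH\to X=X_1\times\dots\times X_r .
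\]

\begin{claim}\label{cl:Phi}
The restriction of $\Phi$ to $\GG\hq\HH$ induces isomorphisms on $\pi_k$ for $k\geq2$.
\end{claim}

\begin{proof}
Let $k=2$. Since $\pi_2\GG=0$, the group $\pi_2(\GG,\HH)$ is the kernel of $\pi_1\HH\to\pi_1\GG$, that is, the kernel of $\nu_0$. Likewise $\pi_2X_i=\ker(\pi_1R_i'\to\pi_1GL)$. This is $2\Z$ if $C_i$ is round and zero otherwise. The map $\Phi_*$ is $(\nu_1,\dots,\nu_r)$, so it is bijective by $(*)$.

Let $k\geq3$. Identify $B_i$ with the unit ball, preserving orientation, so that in a thin shell along $\partial B_i$ the fibres are concentric spheres and the trajectories of $\xi$ are radii. Let $\omega:[0,1]\to SO(3)$ be a smooth path, stationary near its ends, with $\omega(1)=1$. Define $t_i(\omega)\in\GG$ as follows. It is the identity outside $B_i$, it rotates the spheres of the shell by the matrices $\omega(t)$, and it rotates the ball inside the shell by $\omega(0)$. If $\omega$ is a null-homotopic loop, then $t_i(\omega)\in\HH$.

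Every $\alpha\in\pi_kSO(3)$ lifts, through $\omega\mapsto\omega(0)$, to a based map of $D^k$ into these paths that sends $\partial D^k$ to loops. Composing it with $t_i$, we get a class $\tau_i(\alpha)\in\pi_k(\GG,\HH)$. The boundary map $\pi_k(\GG,\HH)\to\pi_{k-1}\HH$ is bijective, since $\pi_k\GG=\pi_{k-1}\GG=0$. Its composition with
\[
\tau=\textstyle\sum\tau_i:(\pi_kSO(3))^r\to\pi_k(\GG,\HH)
\]
is, up to signs, the isomorphism induced by~\eqref{eq:twist} on $\pi_{k-1}$. Hence $\tau$ is an isomorphism.

We now compute $\Phi_*\tau$, using $\pi_kX_s\cong\pi_kGL\cong\pi_kSO(3)$. If $z_s\notin B_i$, then $j_s(t_i(\omega))=1$. If $z_s\in B_i$, then
\[
j_s(t_i(\omega))=\varphi(\omega(0)z_s)\,\omega(0)\,\varphi(z_s)^{-1},
\]
where $\varphi:B_i\to GL$ compares the Euclidean framing of $B_i$ with the framing of $M$. The map $\varphi$ is homotopic to the constant map $1$. So the $s$-th component of $\Phi_*\tau_i(\alpha)$ is $\alpha$ if $B_s\subset B_i$, and zero otherwise. If the balls are ordered compatibly with inclusion, the matrix of $\Phi_*\tau$ is triangular with ones on the diagonal. Thus $\Phi_*$ is bijective.
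\end{proof}

\begin{claim}\label{cl:split}
Let $Y=\D\hq\GG$, and let $\Psi:\D\hq\HH\to Y$ be the projection. Then $(\Psi,\Phi):\D\hq\HH\to Y\times X$ induces isomorphisms on $\pi_k$ for $k\geq2$.
\end{claim}

\begin{proof}
The homotopy fibre of $\Psi$ is $\GG\hq\HH$. By Claim~\ref{cl:Phi}, $\pi_k(\GG,\HH)\to\pi_k(\D,\HH)$ is injective for $k\geq2$ and is split by $\Phi_*$. So it is enough to show that $\Psi_*$ is onto. For $k\geq3$ this follows from the same injectivity in degree $k-1$.

For $k=2$, the boundary map factors as $\pi_2Y\to\pi_1\GG\to\pi_1(\GG,\HH)$. A class $\gamma$ in the image of the first map vanishes in $\pi_1\D$. Then $j_0(\gamma)$ vanishes in $\pi_1GL$, so $\nu_0(\gamma)$ is even. By $(*)$, $\gamma$ comes from $\pi_1\HH$. Hence the boundary map is zero.
\end{proof}

Thus the universal cover of $\Of$ is weakly equivalent to the product $\widetilde Y\times\widetilde X$ of the universal covers. It remains to find $\widetilde Y$.

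\emph{Case 1: $C_0$ is not round.} Then $\D\to Y$ is a weak equivalence, so $\widetilde Y\simeq(S^3)^m$ by~\eqref{eq:m}. All chains lie in $C_1,\dots,C_r$, so $\widetilde X\simeq(S^2)^a\times(S^3)^{r-a}$.

\emph{Case 2: $C_0$ is round and contains a necklace.} Then $\pi_1M\cong\Z$, so $M$ is aspherical by the sphere theorem. Since $H_3(\Z)=0$, it is not closed. By irreducibility, no boundary component is a sphere. So a non-spherical edge joins a necklace of $C_0$ to $\partial M$. By Lemma~\ref{lm:fibres}, the composition $\pi_1\GG\to\pi_1\D\to\pi_1\D(\partial M)$ is injective. Hence $\D\to Y$ induces isomorphisms on $\pi_k$ for $k\geq2$, and we conclude as in Case~1.

\emph{Case 3: $C_0$ contains a chain.} Then $M$ is simply connected, so it is $S^3$ or $D^3$. In both cases $M\simeq(S^3)^{m-1}$. By Theorem~\ref{th:D3}(1), the map
\[
\D\to M\times GL,\qquad h\mapsto(h(z_0),j_0(h)),
\]
to the bundle of oriented frames is a homotopy equivalence. It is equivariant with respect to the weak equivalence $j_0:\GG\to R_0$. So $Y\simeq M\times S^2$. The other $a-1$ chains lie in $C_1,\dots,C_r$, so $\widetilde X\simeq(S^2)^{a-1}\times(S^3)^{r-a+1}$.

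In each case $\widetilde Y\times\widetilde X\simeq(S^2)^a\times(S^3)^{m+r-a}$. \qed

\begin{rem}\label{rem:real}
Suppose that $f$ has a saddle and a local minimum. Replace $f$, in a small ball about the minimum, by a function with two minima and one saddle. This raises both $r$ and $a$ by one, and so adds a factor $S^2$. Using instead one minimum and a cancelling pair of saddles of indices $1$ and $2$ raises only $r$, and adds a factor $S^3$. Both operations can be repeated.
\end{rem}

\section{Proof of Theorem~\ref{th:pi1}}\label{s:pi1}

We use the following facts about mapping class groups, see~\cite[Chapters 1--4]{FM}. Only finitely many mapping classes preserve the isotopy classes of two curves that fill a closed surface. A class preserving the isotopy classes of disjoint, non-isotopic essential curves has a representative preserving the curves. It induces a well-defined class on the surface obtained by cutting along them and collapsing the new boundary circles to marked points. We also use the Birman exact sequence.

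A \emph{meridian} of a handlebody will mean a non-separating curve on its boundary that bounds a disc inside it.

\begin{lem}\label{lm:fill}
Let $V$ be an orientable handlebody of genus at least two and $\gamma$ an essential curve on $\partial V$. Then $\gamma$ and some meridian of $V$ together fill $\partial V$.
\end{lem}

\begin{proof}
Some diffeomorphism $\psi$ of $V$ is pseudo-Anosov on $\partial V$~\cite{FL}. For a meridian $\beta$, the distance from $\gamma$ to $\psi^k(\beta)$ in the curve complex tends to infinity~\cite[Proposition 4.6]{MM}. Curves at distance at least three fill.
\end{proof}

\subsection*{The function}
Take a Heegaard splitting $S^3=U\cup V$ of genus three with surface $F_-$. Choose meridians $\alpha_-$ of $U$ and $\beta$ of $V$ that fill $F_-$. Let $\Delta\subset V$ be a disc bounded by $\beta$. Attach to $U$ a small unknotted $1$-handle lying in $V\setminus\Delta$. Denote its belt circle by $\alpha$ and the new boundary, of genus four, by $F$. Next attach a neighbourhood of $\Delta$ as a $2$-handle. The new boundary $F_+$ contains $\alpha$ and bounds a complementary handlebody $V_+$ of genus three. Choose a meridian $\beta_+$ of $V_+$ such that $\alpha$ and $\beta_+$ fill $F_+$.

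Build $U$ from a $0$-handle and three $1$-handles, the last of which has belt circle $\alpha_-$. Build $V_+$ on $F_+$ from three $2$-handles, the first of which is attached along $\beta_+$, and a $3$-handle. Omitting the $3$-handle, we get a generic Morse function on a ball, together with a field $\xi$. Among its consecutive fibres are $F_-$, $F$ and $F_+$. On each of them, the belt circle of the saddle below and the attaching circle of the saddle above are, respectively,
\[
(\alpha_-,\beta),\qquad(\alpha,\beta),\qquad(\alpha,\beta_+).
\]
Now take a generic Morse function on $M$ with a local minimum. In a small ball $B$ about the minimum, replace it by a rescaled copy of the function just built. This is our $f$.

\subsection*{A homomorphism to a free group}
Restriction to the three fibres gives homomorphisms $\mu_-,\mu,\mu_+$ from $\pi_0\SG(f)$ to their mapping class groups. By Lemma~\ref{lm:standard}, each class has a standard representative $h$. Near a critical level, $h$ preserves $\xi$. Hence $\mu_-(h)$, $\mu(h)$ and $\mu_+(h)$ each preserve the isotopy classes of both curves in the corresponding pair above. For the same reason, $\mu_-(h)$ and $\mu_+(h)$ are induced from $\mu(h)$ by compressing along $\alpha$ and $\beta$ respectively. The first and third pairs fill, so $\mu_-$ and $\mu_+$ have finite images.

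Let $\Pi\subset\pi_0\SG(f)$ consist of the classes $h$ such that $h\in\Did(M)$, $\mu_\pm(h)=1$, and $\mu(h)$ preserves the orientation of $F$ and the sides of $\alpha$ and $\beta$. It has finite index in $\pi_0(\St(f)\cap\Did(M))$, which is a quotient of $\pi_1\Of$. So it is enough to map $\Pi$ onto a free group of infinite rank.

Cut $F$ along $\alpha$ and $\beta$ and collapse the four boundary circles. We get a surface $F_0$ of genus two with points $p,p'$ coming from $\alpha$ and $q,q'$ coming from $\beta$. Forgetting $p'$ and $q'$, we obtain from $\mu$ a homomorphism $\kappa$ from $\Pi$ to the pure mapping class group of $(F_0;p,q)$.

Since $\mu_\pm(h)=1$, the class $\kappa(h)$ becomes trivial when either $p$ or $q$ is forgotten. By the Birman exact sequence, the classes with this property form the group
\[
Q=\ker\bigl(\pi_1(F_0\setminus\{q\},p)\to\pi_1(F_0,p)\bigr).
\]
This is a non-trivial normal subgroup of infinite index in a free group of finite rank. So it is free of infinite rank, and the theorem follows from the next claim.

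\begin{claim}
$\kappa(\Pi)=Q$.
\end{claim}

\begin{proof}
The group $Q$ is generated by the conjugates of a simple loop around $q$. As mapping classes, these are Dehn twists $T_\gamma^{\pm1}$, where $\gamma$ bounds a disc containing $p$ and $q$. After an isotopy fixing $p$ and $q$, we may assume that the disc misses $p'$ and $q'$. Then $\gamma$, $\alpha$ and $\beta$ bound a pair of pants in $F$. Let $\alpha'$ and $\beta'$ be parallel copies of $\alpha$ and $\beta$ inside it, and put
\[
\phi=T_\gamma T_{\alpha'}^{-1}T_{\beta'}^{-1}.
\]
We take $\phi$ to be the identity near $\alpha\cup\beta$.

The trajectories of $\xi$ through $F\setminus(\alpha\cup\beta)$ run from $F_-$ to $F_+$. Transport $\phi$ along them and extend it by the identity. This gives an $f$-preserving diffeomorphism of the cobordism between $F_-$ and $F_+$. On $F_-$ the curve $\alpha'$ bounds a disc and $\gamma$ is isotopic to $\beta'$, so the diffeomorphism of $F_-$ is isotopic to the identity. By symmetry, the same holds on $F_+$.

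Place these two isotopies in collars below $F_-$ and above $F_+$. We obtain $h\in\SG(f)$ supported in the interior of $B$. By Theorem~\ref{th:D3}(1), $h\in\Did(M)$. So the class of $h$ lies in $\Pi$, and $\kappa(h)=T_\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{th:surf}}\label{s:surf}

Put $\St'=\St(f)\cap\Did(M)$ and $\Pi=\pi_0\St'$. By Corollary~\ref{cor:n2}, $\St'\to\Pi$ is a homotopy equivalence. The group $\D(\RP^2)$ is connected, and on $S^2$ the classes in $\Lambda$ preserve orientation. So $\Lambda\cong\Z^l$ lies in $\Pi$, and $G=\Pi/\Lambda$ is the finite group named in the theorem.

\begin{claim}
There is a saddle vertex whose component $K$ is invariant under $\St(f)$ and for which $M\setminus K$ is a union of open discs.
\end{claim}

\begin{proof}
Since $\pi_1M$ is finite, $\Gamma$ is a tree. Let $M=S^2$. The saddle vertices span an invariant subtree, whose centre is a vertex or an edge. Edges are oriented by $f$, so some saddle vertex is fixed. The complement of any connected graph in $S^2$ is a union of discs.

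Let $M=\RP^2$. Each fibre is two-sided, so it splits $M$ into a disc and a M\"obius band. Direct each edge of $\Gamma$ towards the M\"obius band. A directed finite tree has a sink. Two sinks would give two disjoint M\"obius bands in $\RP^2$, so the sink is unique and hence invariant. It is not an extremum, and all its complementary components are discs.
\end{proof}

Thus $K$ is the $1$-skeleton of a cell decomposition of $M$. Let $\mathcal K\subset\Homeo(M)$ be the subgroup preserving $K$. Subdivide the cells barycentrically, make each triangle a unit equilateral one, and let $A\subset\mathcal K$ be the finite subgroup that maps triangles isometrically to triangles. By the Alexander trick, applied to the edges and then to the faces, $A\to\mathcal K$ is a weak equivalence.

The triangles define a conformal structure on $M$ preserved by $A$. By uniformization, $A$ lies in a subgroup of $\Homeo(M)$ that is topologically conjugate to the standard $SO(3)$. We identify this subgroup with $SO(3)$, and let $\theta$ be the composition
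\[
\Pi\to\pi_0\mathcal K\cong A\subset SO(3).
\]
It is trivial on $\Lambda$, so it factors through $G$.

By Theorems~\ref{th:fibr} and~\ref{th:D2}(1), $\Of$ is weakly equivalent to the homotopy fibre of $B\St'\to B\mathcal K\to B\Homeo(M)$. The weak equivalences above identify these maps with $B\Pi\to BA\to BSO(3)$. Therefore
\begin{equation}\label{eq:borel}
\Of\simeq SO(3)\hq\Pi,
\end{equation}
where $\Pi$ acts through $\theta$.

\begin{claim}\label{cl:tf}
The kernel of $\theta:\Pi\to SO(3)$ is torsion free.
\end{claim}

\begin{proof}
Say that $h\in\St(f)$ \emph{fixes} a saddle vertex $v$ if it preserves all oriented edges of $K_v$. For this it is enough to preserve one of them. Indeed, $f$ distinguishes the two sides of that edge, so $h$ preserves all four half-edges at each of its ends, and $K_v$ is connected.

Let the class of $h$ lie in $\ker\theta$ and have finite order. Then $h$ fixes the vertex of $K$. Suppose that $h$ fixes $v$, and let $e$ be an internal edge between $v$ and $w$. Cutting $M$ along $K_v\cup K_w$ compactifies $M_e$ to a closed annulus. Both boundary circles contain corners, which come from the saddles.

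Every element of $\St(f)$ that fixes $v$ acts on this annulus. It has a unique lift to the universal cover that fixes all corners on the side of $v$. This lift shifts the sequence of corners on the side of $w$ by an integer. We obtain a homomorphism to $\Z$ from the subgroup of $\pi_0\St(f)$ fixing $v$. It vanishes on the class of $h$, which has finite order. So $h$ preserves an oriented edge of $K_w$, and hence fixes $w$.

By induction, $h$ fixes all saddle vertices. So its class lies in $\Lambda\cong\Z^l$ and is trivial.
\end{proof}

Since $H^2(G;\Lambda\otimes\R)=0$, the action of $\Lambda$ on $\Lambda\otimes\R=\R^l$ by translations extends to an affine action of $\Pi$. Its linear part factors through $G$, so it is isometric for a suitable inner product. The action is properly discontinuous, so point stabilizers are finite. By Claim~\ref{cl:tf}, the diagonal action of $\Pi$ on $SO(3)\times\R^l$ is free. Hence~\eqref{eq:borel} gives
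\[
\Of\simeq\bigl(SO(3)\times\R^l\bigr)/\Pi=\bigl(SO(3)\times T^l\bigr)/G,
\]
and $G$ acts freely on $SO(3)\times T^l$. \qed

\begin{exmp}\label{ex:quad}
Let $f=x^2+2y^2+3z^2$, regarded as a function on $M=S^2$ or $\RP^2$. It is Morse, and on $\RP^2$ it is generic. It is preserved by the group $W\cong\Z_2\times\Z_2$ of diagonal matrices in $SO(3)$.

There is one saddle vertex, so $l=0$. By the first paragraph of the proof of Claim~\ref{cl:tf}, $\pi_0\St(f)$ acts freely on the oriented edges of $K$. There are four of them on $\RP^2$. There are eight on $S^2$, where $\Pi$ has index two in $\pi_0\St(f)$. In both cases $|\Pi|\le4$, and $W$ acts faithfully on these edges. So $\Pi=W$ and
\[
\Of\simeq SO(3)/W .
\]
Hence $\pi_1\Of$ is the quaternion group of order eight. On the other hand, if a finite group $G$ acts freely on $T^k$, then the fundamental group of $SO(3)\times(T^k/G)$ is the product of $\Z_2$ and a torsion free group. It has no element of order four, so $\Of$ is not homotopy equivalent to such a product.
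\end{exmp}

\end{document}
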